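\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\g}{{\sf g}}
\newcommand{\h}{{\sf h}}
\newcommand{\E}{{\sf E}}
\newcommand{\WOP}{{\rm WOP}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\ACA}{{\rm ACA}_{0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\cat}{{}^{\frown}}

\title{Scattered orderings and the strength of\\ well-ordering principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

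\begin{document}
\maketitle

\begin{abstract}
We determine which well-ordering principles imply arithmetical comprehension.
In $\omega$-models containing a large enough parameter, the principle for a dilator $\g$
implies $\ACA$ if and only if $\g$ sends some scattered ordering to a non-scattered one.
Otherwise it does not even yield diagonally non-computable functions.
We deduce that in such models Girard's theorem holds for every notation system for $\omega^{\gamma}$.
For derivatives such as $\veps_{\gamma}$ and $\Gamma_{\gamma}$ the opposite is true:
given a countable $\alpha$, they have notation systems whose principles do not yield
the $\omega^{\alpha}$-th jump from the shorter jumps, whatever the parameter.
\end{abstract}

\section{Well-ordering principles}

A notation system $\g$ turns each linear ordering $X$ into a linear ordering $\g(X)$,
in the way Cantor normal forms turn $X$ into $\omega^{X}$.
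The well-ordering principle $\WOP(\g)$ asserts that $\g(X)$ is well-ordered whenever $X$ is.
Our subject is the following problem: for an arbitrary $\g$, which sets have to exist if $\WOP(\g)$ holds?
Notation systems are taken to be dilators, cf.\,Definition \ref{df:dilator}, and are coded by subsets of $\N$.

\begin{definition}
{\rm
A dilator $\g$ \textit{denotes} an ordinal function $f$ if $\g(\gamma)$ has order type $f(\gamma)$ for every ordinal $\gamma$.

An \textit{$\omega$-model} is a non-empty family $M$ of subsets of $\N$ closed under joins and Turing reducibility.
$M\models\WO(X)$ means that no infinite descending sequence of $X$ lies in $M$.
An $\omega$-model of $\WOP(\g)$ is understood to contain the code of $\g$.
}
\end{definition}

We write $\vphi_{\alpha}(X)$ for the standard notation system for the $\alpha$-th Veblen function, cf.\,\cite{MM}.
Its terms are built from constants $\vphi_{\alpha}(x)\,(x\in X)$ by $0$, $+$ and the functions $\vphi_{\gamma}\,(\gamma<\alpha)$.
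Thus $\vphi_{0}(X)=\omega^{X}$ and $\vphi_{1}(X)=\veps_{X}$.
For the standard systems the problem is well understood.

\begin{theorem}\label{th:known}
The following hold over ${\rm RCA}_{0}$.
\begin{enumerate}
\item {\rm (Girard \cite{Girard87}, Hirst \cite{Hirst})}
$\WOP(\lambda X.\omega^{X})$ is equivalent to $\ACA$.
\item\label{th:MM} {\rm (Marcone and Montalb\'an \cite{MM})}
For a computable ordinal $\alpha$, $\WOP(\vphi_{\alpha})$ is equivalent to the existence of the $\omega^{\alpha}$-th jump of every set.
\item {\rm (H. Friedman, cf.\,\cite{MM,RW})}
$\WOP(\lambda X.\vphi X0)$ is equivalent to ${\rm ATR}_{0}$.
\item {\rm (Rathjen \cite{Rathjen})}
$\WOP(\lambda X.\Gamma_{X})$ holds iff every set lies in a countable coded $\omega$-model of ${\rm ATR}_{0}$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:known}.\ref{th:MM} relativizes to any countable $\alpha$,
in $\omega$-models that contain a presentation of $\alpha$.

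Arai \cite{Arai18} found the pattern behind these results.
Let $\g'$ be the derivative of a normal function $\g$, which enumerates its fixed points.
For a wide class of term structures he proved that over $\ACA$
\begin{equation}\label{eq:arai}
\WOP(\g')\ \Leftrightarrow\ \mbox{every set lies in a countable coded $\omega$-model of $\WOP(\g)$.}
\end{equation}
Further equivalences continue to be found, cf.\,\cite{FKM}.
But each of them concerns one particular way of writing ordinals,
and in (\ref{eq:arai}) the terms for $\g'$ have to be built from those for $\g$.
Two questions remain.
\begin{enumerate}
\item[(A)] For which $\g$ does $\WOP(\g)$ imply a given set existence axiom?
\item[(B)] Does the answer depend only on the function which $\g$ denotes?
\end{enumerate}
When strength is measured by proof-theoretic ordinals, it is the function that matters.
Under mild conditions the ordinal of $\WOP(\g)$ is the least fixed point of $\g$,
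over $\ACA$ by \cite{Arai20} and over ${\rm RCA}_{0}$ by \cite{BCDF}.
We will see that set existence is governed by something else.

Both questions should be asked relative to a parameter.
Without one, any notation system can be made inert by coupling its terms with the nodes of an ill-founded tree that has no simple paths.
A parameter defeats this trick, since it can supply a path.

\begin{definition}
{\rm
A statement holds \textit{on a cone} if there is a set $P$ such that it holds in every $\omega$-model containing $P$.

A linear ordering is \textit{scattered} if $\Q$ does not embed in it.
A dilator $\g$ \textit{preserves scatteredness} if $\g(L)$ is scattered for every scattered $L$.
}
\end{definition}

For example, if $Y$ is ill-founded then $\omega^{Y}$ is not scattered.
Hence $\lambda X.\omega^{X}$ does not preserve scatteredness.
Our main theorem says that this is the whole reason for Girard's theorem.
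It answers (A) for arithmetical comprehension.
Recall that a function $d$ is \textit{diagonally non-computable} relative to $Z$ if there is no $n$ with $d(n)=\Phi_{n}^{Z}(n)$.

\begin{theorem}\label{th:main}
Let $\g$ be a dilator.
\begin{enumerate}
\item\label{th:main1}
If $\g$ does not preserve scatteredness, then $\WOP(\g)$ implies $\ACA$ on a cone.
\item\label{th:main2}
Suppose that $\g$ preserves scatteredness. Let $Z$ compute $\g$, and let $C\not\leq_{T}Z$.
Then there is an $\omega$-model of $\WOP(\g)$ which contains $Z$, omits $C$,
and contains no function that is diagonally non-computable relative to $Z$.
\end{enumerate}
\end{theorem}

The principle DNR says that diagonally non-computable functions exist relative to every set.
It follows from weak K\"onig's lemma, and also from Ramsey's theorem for pairs \cite{HJKLS}.
So a well-ordering principle cannot reach any of these without reaching $\ACA$.

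\begin{cor}
If $\WOP(\g)$ implies one of ${\rm DNR}$, ${\rm WKL}_{0}$, ${\rm RT}^{2}_{2}$ on a cone,
then it implies $\ACA$ on a cone.
\end{cor}

We turn to (B). For the exponential function the answer is yes.

\begin{theorem}\label{th:exp}
Let $\g$ be any dilator which denotes $\gamma\mapsto\omega^{\gamma}$.
Then $\WOP(\g)$ is equivalent to $\ACA$ on a cone.
\end{theorem}

One derivative later the answer is no.
Consider a normal function $f$ for which there are dilators $\E_{n}\,(n\in\N)$ such that for all ordinals $\gamma$
\begin{equation}\label{eq:fund}
\E_{n}(\gamma)<f(\gamma+1)=\sup_{m}\E_{m}(\gamma),
\quad\mbox{and $f(\gamma+1)$ is an $\veps$-number.}
\end{equation}
This holds for the derivative $\g'$ of any normal dilator whose fixed points are $\veps$-numbers.
Indeed $\g'$ is again a dilator, cf.\,\cite{FR}, and we can take $\E_{n}(X)=\g^{n}(\g'(X)+1)$.
The usual fundamental sequences give (\ref{eq:fund}) also for $\vphi_{\beta}$ with a countable limit $\beta$,
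and for $\gamma\mapsto\vphi\gamma0$.
So all the functions in Theorem \ref{th:known} other than $\omega^{\gamma}$ are covered.

\begin{theorem}\label{th:weak}
Let $f$ be a normal function with {\rm(\ref{eq:fund})}, and let $\alpha$ be a countable ordinal.
Then there is a dilator $\h$ which denotes $f$ and has the following property.
Every set lies in an $\omega$-model of $\WOP(\h)$ in which $\WOP(\vphi_{\gamma})$ holds for all $\gamma<\alpha$,
while $\WOP(\vphi_{\alpha})$ fails.
For $\alpha=0$ the dilator $\h$ preserves scatteredness.
\end{theorem}

With $\alpha=0$ we get a notation system for $\Gamma_{\gamma}$ whose principle does not imply DNR on any cone.
With $\alpha=1$ we get one for $\veps_{\gamma}$ whose principle does not imply, over $\ACA$ and on any cone,
that every set lies in a coded $\omega$-model of $\ACA$.
Therefore (\ref{eq:arai}) is a theorem on notation systems, and is false as a statement on normal functions.
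The models come from the next theorem.
It says that a model in which $\WOP(\vphi_{\alpha})$ fails can still be correct about well-foundedness up to one application of $\vphi_{\alpha}$.

\begin{theorem}\label{th:beta}
For every countable $\alpha$, every set lies in an $\omega$-model $M$ with the following properties.
\begin{enumerate}
\item $M\models\WOP(\vphi_{\gamma})$ for all $\gamma<\alpha$, and $M\not\models\WOP(\vphi_{\alpha})$.
\item A linear ordering $Y\in M$ is well-ordered iff $M\models\WO(\vphi_{\alpha}(Y))$.
\end{enumerate}
\end{theorem}

The closest earlier work is due to Freund \cite{Freund}.
By analysing the threads of a dilator he showed that $\WOP(\g)$ either holds in all $\omega$-models,
or implies in them a slow form of transfinite $\Pi^{0}_{2}$-induction.
His paper also shows that many principles below $\ACA$ are not equivalent to well-ordering principles.
His dichotomy does not tell which principles reach $\ACA$.
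We use his threads, and the passage from an ordering to its logarithm in Section \ref{sect:der} is in the spirit of slow induction.
The coding in Section \ref{sect:code} extends that of \cite{Girard87,Hirst}.
Section \ref{sect:inv} combines Friedberg's jump inversion with Harrington's method of towers, cf.\,\cite{Gerdes},
arranged along the decomposition of transfinite jumps in \cite{MM}.

Two limitations should be noted.
We obtain an order-theoretic answer to (A) only for the first jump, and we know of none for the $\omega$-th.
Also, our positive results concern $\omega$-models and do not assert provability in ${\rm RCA}_{0}$.

\section{Term structures}

\begin{definition}\label{df:dilator}
{\rm
A \textit{dilator} $\g$ is given by countably many function symbols of finite arities, and a comparison rule.
For a linear ordering $X$, the set $\g(X)$ consists of the terms $t(x_{1},\ldots,x_{n})$ with $x_{1}<\cdots<x_{n}$ in $X$.
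The rule compares $s(\vec{x})$ with $t(\vec{y})$, using only $s,t$ and the relative order of $\vec{x},\vec{y}$.
It is required that $\g(X)$ is always a linear ordering, and that it is a well-ordering when $X$ is.
}
\end{definition}

This is Girard's notion \cite{Girard81}, in the form of denotation systems.
It should be compared with the extendible term structures of \cite{Arai18}.
An embedding $e:X\to Y$ induces an embedding $\g(e):\g(X)\to\g(Y)$, by applying $e$ to the arguments.
We use the same notation when $e$ is partial but defined on the arguments in question.
The empty dilator is trivial, and we ignore it.

We need Girard's normal form, in which the arguments of each term are listed in the order of their priority for comparisons.

\begin{theorem}\label{th:nf}
{\rm (Girard \cite{Girard81}, Chapters 3 and 6; also cf.\,\cite{Freund})}
\\
For each dilator $\g$ there is a tree $\T$ of finite sequences of natural numbers with the following properties.
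\begin{enumerate}
\item Every node extends to a leaf. The immediate successors of each node carry a well-ordering.
\item Every node of length $k$ which is not a leaf carries a linear ordering of $\{0,\ldots,k-1\}$, its \textup{pattern}.
It extends the patterns of the predecessors of the node.
\item Naturally in $X$, the ordering $\g(X)$ is isomorphic to the lexicographic ordering of the sequences
\[
(n_{0},x_{0},\ldots,n_{k-1},x_{k-1},n_{k})
\]
such that $(n_{0},\ldots,n_{k})$ is a leaf, and $j\mapsto x_{j}$ embeds the pattern of $(n_{0},\ldots,n_{k-1})$ in $X$.
\end{enumerate}
\end{theorem}

We regard $\T$ with its labels, and the isomorphism, as part of the code of $\g$.
We identify the elements of $\g(X)$ with these sequences whenever it is convenient.

\begin{definition}
{\rm
A \textit{thread} of $\g$ is the linear ordering of $\N$ obtained as the union of the patterns along an infinite branch of $\T$.

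$S_{\g}(X)$ is the tree of all initial segments of elements of $\g(X)$.
}
\end{definition}

An infinite path through $S_{\g}(X)$ amounts to an infinite branch of $\T$ together with an embedding of its thread in $X$.
The leaves of $S_{\g}(X)$, in the Kleene-Brouwer ordering, form $\g(X)$.

Two standard facts on scattered orderings are used, cf.\,\cite{Rosenstein}.
A sum of scattered orderings over a scattered index ordering is scattered.
A countable scattered ordering has only countably many initial segments.

\begin{lemma}\label{lem:KB}
Let $S$ be a well-founded tree of rank $\rho$, in which the immediate successors of each node are linearly ordered.
Give $S$ the Kleene-Brouwer ordering.
\begin{enumerate}
\item If all sets of successors are scattered, then so is $S$.
\item If they are well-ordered in types at most $\beta$, then $\rho<otp(S)<(\beta+2)^{\rho+1}$.
\end{enumerate}
\end{lemma}
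\bprf
$S$ is the ordered sum of the subtrees at the successors of the root, followed by the root.
Both claims follow by induction on $\rho$.
In the second, the type of the sum lies between $\rho$ and $(\beta+2)^{\rho}\cdot\beta$.
\eprf

\begin{lemma}\label{lem:thread}
Let $Z$ compute $\g$, a linear ordering $X$, and a descending sequence $p$ of $\g(X)$.
Then either $Z$ computes a descending sequence of $X$, or $Z'$ computes an embedding of a thread of $\g$ in $X$.
\end{lemma}
\bprf
Suppose that the first alternative fails.
We show by induction on $j$ that the first $j$ entries of $p(i)$ exist and are constant for large $i$.
Assume this for $j$. Since $p$ is injective, $p(i)$ has a further entry for large $i$.
These entries do not increase with $i$.
They lie either in a well-ordered set of successors or in $X$.
In both cases they are eventually constant, in the latter by our assumption.
The limits form a $Z'$-computable path through $S_{\g}(X)$.
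\eprf

\begin{proposition}\label{prp:scat}
A dilator preserves scatteredness iff none of its threads is scattered.
\end{proposition}
\bprf
If no thread is scattered and $L$ is scattered, then $S_{\g}(L)$ is well-founded.
Hence $\g(L)$ is scattered by Lemma \ref{lem:KB}.

Conversely let $L$ be a scattered thread, coming from the branch $(n_{j})_{j}$.
Let $K$ be $L\times\mathbb{Z}$ in the lexicographic ordering. It is scattered.
For a non-empty binary string $\sigma$ of length $k$, consider the sequence
\[
\bigl(n_{0},(0,\sigma(0)),\ldots,n_{k-1},(k-1,\sigma(k-1))\bigr).
\]
It extends to an element $v_{\sigma}$ of $\g(K)$, since there are infinitely many points of $K$ between, below and above its arguments.
For incomparable $\sigma,\tau$ we have $v_{\sigma}<v_{\tau}$ iff $\sigma$ precedes $\tau$ lexicographically.
The strings in $\{00,11\}^{*}01$ are pairwise incomparable and densely ordered.
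Thus $\g(K)$ is not scattered.
\eprf

\section{Coding the jump}\label{sect:code}

In this section we prove Theorem \ref{th:main}.\ref{th:main1}.
Let $L$ be scattered, with $\g(L)$ not scattered.
A copy of $\Q$ involves only countably many arguments, so we may assume that $L$ is countable.
It is infinite, since $\g$ sends finite orderings to well-orderings.

Choose $u_{\sigma},m_{\sigma}\in\g(L)$ for the binary strings $\sigma$, so that for all $\sigma,\tau,\tau'$
\begin{equation}\label{eq:um}
u_{\sigma1\tau'}<m_{\sigma}<u_{\sigma0\tau}<u_{\sigma}.
\end{equation}
This is possible because the expansion $B_{\sigma}=B_{\sigma1}+\{m_{\sigma}\}+B_{\sigma0}+\{u_{\sigma}\}$ orders these symbols linearly,
and every countable linear ordering embeds in $\g(L)$.
Choose finite sets $a_{0}\subseteq a_{1}\subseteq\cdots$ with union $L$,
such that $a_{n}$ contains the arguments of $u_{\sigma}$ and $m_{\sigma}$ for all $\sigma$ of length at most $n$.

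Let $P$ compute $\g$, $L$, these choices, and each of the countably many initial segments of $L$.
The theorem follows at once from the next proposition.

\begin{proposition}
Let $P\leq_{T}Z$. There is a $Z$-computable linear ordering $X$ such that $\g(X)$ has a $Z$-computable descending sequence,
and $Z'\leq_{T}Z\oplus q$ for every descending sequence $q$ of $X$.
\end{proposition}
\bprf
Let $\sigma_{s}$ be the binary string of length $s$ that records which numbers below $s$ have entered $Z'$ by stage $s$.
Let $n_{s}\leq s$ be the length of the longest common initial segment of $\sigma_{s}$ and $\sigma_{s+1}$.
Then $\lim_{s}n_{s}=\infty$.
By the \textit{gaps} of a finite subset of a linear ordering we mean the open intervals into which it divides the ordering, including the two outer ones.

We build finite orderings $X_{0}\subseteq X_{1}\subseteq\cdots$ and embeddings $e_{s}:a_{s}\to X_{s}$.
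Let $e_{0}$ be an isomorphism.
The map $e_{s+1}$ agrees with $e_{s}$ on $a_{n_{s}}$.
The other elements of $a_{s+1}$ are sent to new points.
Those in a given gap of $a_{n_{s}}$ are placed, in their order, in the corresponding gap of $e_{s}(a_{n_{s}})$,
\textit{above all points of $X_{s}$ in that gap}.
Let $X=\bigcup_{s}X_{s}$. It is $Z$-computable.

Put $p(s)=\g(e_{s})(u_{\sigma_{s}})$. We show $p(s+1)<p(s)$.
If $n_{s}=s$, then $e_{s+1}$ extends $e_{s}$, and $u_{\sigma_{s+1}}<u_{\sigma_{s}}$ by (\ref{eq:um}).
Otherwise let $\sigma=\sigma_{s}\res n_{s}$.
Then $\sigma_{s}$ extends $\sigma0$, and $\sigma_{s+1}$ extends $\sigma1$.
Since $e_{s}$ and $e_{s+1}$ agree on the arguments of $m_{\sigma}$, we obtain from (\ref{eq:um})
\[
p(s+1)<\g(e_{s+1})(m_{\sigma})=\g(e_{s})(m_{\sigma})<p(s).
\]

Next we describe $X$.
For $x\in X_{s}$ put $\pi_{s}(x)=\max\{b\in a_{s}:e_{s}(b)\leq x\}$, where $\max\emptyset=-\infty$.
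By the placement of the new points
\begin{equation}\label{eq:pi}
\pi_{s+1}(x)=\max\{b\in a_{n_{s}}:e_{s}(b)\leq x\}.
\end{equation}
So if $x\in X_{r}$, then the values $\pi_{s}(x)\,(s\geq r)$ do not increase, and they stay in the finite set $a_{r}\cup\{-\infty\}$.
Let $\pi(x)$ be their limit. The map $\pi$ is weakly increasing.

Each $x$ has only finitely many predecessors $y$ with $\pi(y)=\pi(x)$.
To see this let $b=\pi(x)$, and take a stage $s$ from which on $\pi_{s}(x)$ and $e_{s}(b)$ no longer change.
No later point is placed between $e_{s}(b)$ and $x$, for that would raise the value at $x$.
On the other hand $\pi(y)=b$ implies $e_{s}(b)\leq y$.
So all the predecessors in question lie in $X_{s}$.
For $b=-\infty$ the argument is the same, without the lower bound.

Now let $q$ be a descending sequence of $X$.
By the last paragraph the sequence $\pi(q(i))$ is non-increasing and not eventually constant.
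In particular it never takes the value $-\infty$. Put
\[
I=\{b\in L: b<\pi(q(i))\mbox{ for all }i\}.
\]
This is an initial segment of $L$, so $Z$ computes it.
Given $n$, search for $s\geq n$ and $i$ such that
\begin{equation}\label{eq:search}
q(i)\in X_{s},\quad\mbox{and}\quad q(i)<e_{s}(b)\mbox{ for all }b\in a_{n}\setminus I.
\end{equation}
The search terminates.
Indeed for large $i$ the value $\pi(q(i))$ is below all $b\in a_{n}\setminus I$,
and then (\ref{eq:search}) holds for large $s$.

We claim that (\ref{eq:search}) implies $\sigma_{s}\res n=Z'\res n$.
Otherwise there is a least $t\geq s$ with $n_{t}<n$.
The maps $e_{t}$ and $e_{s}$ agree on $a_{n}$.
By (\ref{eq:pi}) and (\ref{eq:search}) we have $\pi_{t+1}(q(i))\in I\cup\{-\infty\}$.
Since $\pi(q(i))\leq\pi_{t+1}(q(i))$, this contradicts the definition of $I$.
Hence $Z\oplus q$ computes $Z'$.
\eprf

\section{Omitting the jump}

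In a non-scattered ordering there is enough room to build a descending sequence by forcing.
Call a sequence $(A_{n})_{n}$ of subsets of $\N$ a \textit{constraint}.
A function $d$ \textit{obeys} it if $d(n)\in A_{n}$ for all $n$.

\begin{lemma}\label{lem:force}
Fix countably many constraints, none of which is obeyed by a $Z$-computable function.
Let $X\leq_{T}Z$ be a linear ordering which is not scattered.
Then $X$ has a descending sequence $q$ such that none of the constraints is obeyed by a $(Z\oplus q)$-computable function.
\end{lemma}
\bprf
A \textit{condition} is a triple $(\sigma,a,b)$, where the interval $(a,b)$ of $X$ is not scattered,
and $\sigma$ is a finite descending sequence with entries $\geq b$.
A condition $(\tau,a',b')$ extends it if $a\leq a'<b'\leq b$, and $\tau$ extends $\sigma$ by entries from $(a,b)$.
Conditions exist.

Given $(\sigma,a,b)$, choose $c$ in a copy of $\Q$ inside $(a,b)$.
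Then neither $(a,c)$ nor $(c,b)$ is scattered.
The extension $(\sigma\cat c,a,c)$ shows that $\sigma$ can be lengthened.
Let $D$ be the set of finite descending sequences which extend $\sigma$ by entries from $(c,b)$. It is $Z$-computable.

Consider a functional $\Phi$ and one of the constraints $(A_{n})_{n}$.
\\
{\bf Case 1}. For some $\tau\in D$ and some $n$, $\Phi^{Z\oplus\tau}(n)$ converges to a value outside $A_{n}$:
Pass to $(\tau,a,c)$.
\\
{\bf Case 2}. Otherwise:
There is an $n$ such that $\Phi^{Z\oplus\tau}(n)$ diverges for all $\tau\in D$.
For if not, a search through $D$ would give a $Z$-computable function obeying the constraint.
Pass to $(\sigma,c,b)$.
All later sequences lie in $D$, so $\Phi^{Z\oplus q}(n)$ will diverge.

Treat the countably many pairs in turn, lengthening the sequence in between, and let $q$ be the union.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:main}.\ref{th:main2}.
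Consider the two constraints $A_{n}=\{C(n)\}$ and $A_{n}=\{m:m\mbox{ is not the value of }\Phi_{n}^{Z}(n)\}$.
No $Z$-computable function obeys either.
Apply Lemma \ref{lem:force} repeatedly, with the usual bookkeeping.
We get an $\omega$-model $M\ni Z$ in which no function obeys either constraint,
and in which every non-scattered $X\in M$ has a descending sequence.

Suppose $M\models\WO(X)$. Then $X$ is scattered.
By Proposition \ref{prp:scat} no thread of $\g$ embeds in $X$.
So by Lemma \ref{lem:thread} a descending sequence of $\g(X)$ in $M$ would give one of $X$ in $M$.
Therefore $M\models\WOP(\g)$.
\eprf

\section{The exponential function}

In this section $\g$ is a dilator which denotes $\gamma\mapsto\omega^{\gamma}$, and $\T$ is its tree.

\begin{lemma}\label{lem:desc}
Every pattern in $\T$ orders its indices as $0>1>2>\cdots$.
\end{lemma}
\bprf
Otherwise take a shortest node whose pattern is different, and a leaf above it.
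Let the pattern be on $\{0,\ldots,k\}$.
Then $k\geq1$, the indices below $k$ are ordered as $0>\cdots>k-1$, and $k$ lies above $k-1$.
Let $i<k$ be the immediate predecessor of $k$ in the pattern.

Put $\delta=\veps_{0}$. For $\xi_{0},\ldots,\xi_{k}<\delta$ let
\[
x_{j}=\delta\cdot(k-1-j)+\omega\cdot(1+\xi_{j})\quad(j<k),
\qquad
x_{k}=x_{i}+\omega\cdot(1+\xi_{k}).
\]
The point $x_{k}$ lies in the same copy of $\delta$ as $x_{i}$.
Hence $x_{0},\ldots,x_{k}$ realize the pattern in $\delta\cdot k$.
They are non-zero limit ordinals, so all gaps are infinite, and the remaining arguments of the leaf can be inserted.
This assigns an element of $\g(\delta\cdot k)$ to each $(\xi_{0},\ldots,\xi_{k})$, and the assignment preserves the lexicographic ordering.
We obtain $\delta^{k+1}\leq\omega^{\delta\cdot k}=\delta^{k}$, which is false.
\eprf

\begin{lemma}\label{lem:exists}
$\g$ has a thread.
\end{lemma}
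\bprf
Otherwise $\T$ is well-founded, of some countable rank $\rho$.
Take an $\veps$-number $\delta$ above $\rho$ and above the order types of all sets of successors in $\T$.
Each step in $\T$ corresponds to at most two steps in $S_{\g}(\delta^{2})$.
So the latter tree has rank at most $2\cdot\rho$, and its sets of successors have types at most $\delta^{2}$.
By Lemma \ref{lem:KB}
\[
otp(\g(\delta^{2}))<(\delta^{2}+2)^{2\cdot\rho+1}<\delta^{\delta}=\omega^{\delta^{2}},
\]
contrary to the assumption on $\g$.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:exp}.
By the two lemmas $\g$ has a thread, and every thread is the reverse of $\omega$, which is scattered.
By Proposition \ref{prp:scat} and Theorem \ref{th:main}.\ref{th:main1}, $\WOP(\g)$ implies $\ACA$ on a cone.
Conversely an embedding of a thread in $X$ is a descending sequence of $X$.
So Lemma \ref{lem:thread} shows that every $\omega$-model of $\ACA$ containing $\g$ satisfies $\WOP(\g)$.
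\eprf

\section{Jump inversion}\label{sect:inv}

In this section we prove Theorem \ref{th:beta}.
Fix a presentation of $\alpha+1$.
For each $0<\gamma\leq\alpha$ fix ordinals $\gamma_{0}\leq\gamma_{1}\leq\cdots<\gamma$ with $\omega^{\gamma}=\sum_{i}\omega^{\gamma_{i}}$.
All computations in this section are relative to these data.

Define $J_{0}(Z)=Z'$. For $\gamma>0$ define
\[
J_{\gamma}(Z)=\bigoplus_{i}Z_{i},\quad\mbox{where }Z_{0}=Z\mbox{ and }Z_{i+1}=J_{\gamma_{i}}(Z_{i}).
\]
Then $J_{\gamma}(Z)\equiv_{T}Z^{(\omega^{\gamma})}$, and $Z_{i}\equiv_{T}Z^{(\lambda_{i})}$ for $\lambda_{i}=\sum_{j<i}\omega^{\gamma_{j}}$.
An index for $A\leq_{T}B$ effectively yields one for $J_{\gamma}(A)\leq_{T}J_{\gamma}(B)$.

For $\delta<\gamma$ there is a $Y$-computable embedding
\begin{equation}\label{eq:iota}
\iota:\vphi_{\delta}(\vphi_{\gamma}(Y))\to\vphi_{\gamma}(Y)
\quad\mbox{with}\quad
\iota\bigl(\vphi_{\delta}(\vphi_{\gamma}(y))\bigr)=\vphi_{\gamma}(y)\quad(y\in Y).
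\end{equation}
It reads a term on the left as a term on the right and puts it in normal form.
Since a comparison involves only finitely many elements of $Y$, it suffices to check that $\iota$ preserves the order when $Y$ is finite.
In that case it preserves the ordinals denoted.

\begin{lemma}\label{lem:inv}
Let $\gamma\leq\alpha$ and $W\leq_{T}Z$, and let $Y\leq_{T}Z$ be a linear ordering.
There is a $J_{\gamma}(Z)$-computable map $\Theta$ from finite descending sequences of $Y$ to finite descending sequences of $\vphi_{\gamma}(Y)$.
It preserves length and extension, and $\Theta(q)(0)=\vphi_{\gamma}(q(0))$.
For each infinite descending sequence $q$ of $Y$, the sequence $p=\bigcup_{n}\Theta(q\res n)$ has the following properties.
\begin{enumerate}
\item\label{inv1} $J_{\gamma}(Z\oplus p)\leq_{T}J_{\gamma}(Z)\oplus q$, by a reduction which does not depend on $q$.
\item\label{inv2} If $\eta<\omega^{\gamma}$ and $W^{(\eta+1)}\not\leq_{T}Z^{(\eta)}$, then $W^{(\eta+1)}\not\leq_{T}(Z\oplus p)^{(\eta)}$.
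\end{enumerate}
Indices for $\Theta$ and for the reduction are found effectively from $\gamma$ and from indices for $W$ and $Y$.
\end{lemma}
{\bf Proof} by effective transfinite recursion on $\gamma$.
\\
{\bf Case 1}. $\gamma=0$:
From $q(0),\ldots,q(n)$ we compute, with the oracle $Z'$, an element $r_{n}\in\omega^{Y}$
and a descending sequence $\sigma_{n}$ of length $>n$ whose last entry is $r_{n}+\omega^{q(n)}$.
The value $\Theta(q\res(n+1))$ is $\sigma_{n}\res(n+1)$.
Start with $r_{0}=0$ and $\sigma_{0}=(\omega^{q(0)})$.

At step $n$ put $c=r_{n}+\omega^{q(n+1)}$ and $d=c+\omega^{q(n+1)}$, so that $d<r_{n}+\omega^{q(n)}$.
Let $D$ be the set of finite descending sequences which extend $\sigma_{n}$ by entries from $(c,d]$.
Two kinds of moves are available.
To \textit{accept} a $\tau\in D$ means to put $\sigma_{n+1}=\tau\cat c$ and $r_{n+1}=r_{n}$.
To \textit{refuse} means to put $\sigma_{n+1}=\sigma_{n}\cat d$ and $r_{n+1}=c$.
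The $r_{m}$ never decrease, so after a refusal all later $\sigma_{m}$ lie in $D$.

If $n=2e$, ask whether $\Phi_{e}^{Z\oplus\tau}(e)$ converges for some $\tau\in D$.
If so accept the first such $\tau$, and otherwise refuse.
Then $e\in(Z\oplus p)'$ iff the answer was yes. This gives property \ref{inv1}.

If $n=2e+1$, ask whether there are $\tau_{0},\tau_{1}\in D$ and an $x$ such that
$\Phi_{e}^{Z\oplus\tau_{0}}(x)$ and $\Phi_{e}^{Z\oplus\tau_{1}}(x)$ converge to different values.
If so, use $W'\leq_{T}Z'$ to accept one of them whose value differs from $W'(x)$.
Otherwise refuse. In that case $\Phi_{e}^{Z\oplus p}$ is partial or $Z$-computable.
This gives property \ref{inv2}.
\\
{\bf Case 2}. $\gamma>0$:
Put $X=\vphi_{\gamma}(Y)$. Let $Z_{i}$ and $W_{i}$ be the columns of $J_{\gamma}(Z)$ and $J_{\gamma}(W)$.
Let $\Theta_{i}$ be the map given by IH for $\gamma_{i},W_{i},Z_{i},X$,
and let $\iota_{i}:\vphi_{\gamma_{i}}(X)\to X$ be as in (\ref{eq:iota}).
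Define descending sequences $p_{i}$ of $X$ by
\begin{equation}\label{eq:tower}
p_{i}=\vphi_{\gamma}(q(i))\cat\bigl(\iota_{i}\circ\Theta_{i}(p_{i+1})\bigr).
\end{equation}
This is a recursion on length, simultaneously for all $i$.
It determines $p_{i}\res(n+1)$ from $p_{i+1}\res n$, and hence from $q(i),\ldots,q(i+n)$.
The sequence $p_{i}$ descends, since its second entry is $\vphi_{\gamma}(q(i+1))$ by (\ref{eq:iota}).
Put $\Theta(q\res n)=p_{0}\res n$.
As $\Theta_{i}$ is computable from $Z_{i+1}$ uniformly in $i$, the map $\Theta$ is computable from $J_{\gamma}(Z)$.

Let $q$ be infinite. By (\ref{eq:tower}) and IH
\[
J_{\gamma_{i}}(Z_{i}\oplus p_{i})\leq_{T}J_{\gamma_{i}}(Z_{i}\oplus\Theta_{i}(p_{i+1}))\leq_{T}Z_{i+1}\oplus p_{i+1},
\]
with an index computed from $i$ and $q(i)$.
By induction on $i$ it follows that the $i$-th column of $J_{\gamma}(Z\oplus p)$ is computable from $Z_{i}\oplus p_{i}$,
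with an index computed from $q\res i$.
Since $J_{\gamma}(Z)\oplus q$ computes the sets $Z_{i}\oplus p_{i}$ uniformly, we have property \ref{inv1}.

For property \ref{inv2} write $\eta=\lambda_{i}+\zeta$ with $\zeta<\omega^{\gamma_{i}}$. Then
\[
(Z\oplus p)^{(\eta)}\leq_{T}(Z_{i}\oplus p_{i})^{(\zeta)}\leq_{T}(Z_{i}\oplus\Theta_{i}(p_{i+1}))^{(\zeta)}.
\]
Moreover $W^{(\eta+1)}\equiv_{T}W_{i}^{(\zeta+1)}$ and $Z^{(\eta)}\equiv_{T}Z_{i}^{(\zeta)}$.
So IH for $\Theta_{i}$ yields the claim.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:beta}.
Let $A$ be the given set, joined with the data fixed above.
Call a pair $(W,Z)$ \textit{good} if $A\leq_{T}W\leq_{T}Z$, if $W\leq_{T}A^{(\xi)}$ for some $\xi<\omega^{\alpha}$,
and if $W^{(\eta+1)}\not\leq_{T}Z^{(\eta)}$ for all $\eta<\omega^{\alpha}$.
The pair $(A,A)$ is good. Goodness is preserved by two operations.
\begin{itemize}
\item Pass to $(W^{(\xi)},Z^{(\xi)})$ for a $\xi<\omega^{\alpha}$.
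Here we use that $\omega^{\alpha}$ is closed under addition.
\item For an ill-founded $Y\leq_{T}Z$, pass to $(W,Z\oplus p)$.
Here $p$ is the descending sequence of $\vphi_{\alpha}(Y)$ which Lemma \ref{lem:inv} produces from an arbitrary descending sequence of $Y$.
\end{itemize}
Iterate these $\omega$ times, with bookkeeping.
Let $M$ consist of the sets computable from one of the resulting $Z$.
Then $M$ is closed under the $\xi$-th jump for all $\xi<\omega^{\alpha}$,
and $\vphi_{\alpha}(Y)$ has a descending sequence in $M$ for each ill-founded $Y\in M$.
If $Y$ is well-ordered, then so is $\vphi_{\alpha}(Y)$. This proves the second assertion.

For a good pair we have $W'\leq_{T}A^{(\omega^{\alpha})}$ and $W'\not\leq_{T}Z$.
Hence $A^{(\omega^{\alpha})}\notin M$.
The first assertion now follows from Theorem \ref{th:known}.\ref{th:MM}.
\eprf

\begin{remark}
{\rm
The second assertion of Theorem \ref{th:beta} has no analogue at ${\rm ATR}_{0}$.
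Let $M\models{\rm ATR}_{0}$ contain a dilator $\g$ and an ill-founded $X$ with $M\models\WO(X)$.
Write $X\res y$ for the initial segment below $y$.
In $M$, enumerate each $\g(X\res y)$ by recursion along $X$, taking the least unused element as long as there is one.
The set of $y$ for which this exhausts $\g(X\res y)$ lies in $M$.
It contains the well-founded part of $X$, since $X$ embeds in no well-ordering.
The well-founded part is not in $M$, so the set contains some $y$ outside it.
Then $X\res y$ is ill-founded, although $M\models\WO(\g(X\res y))$.
}
\end{remark}

\section{Derivatives}\label{sect:der}

In this section we prove Theorem \ref{th:weak}.
Fix $\alpha$, and put $X^{+}=\vphi_{\alpha}(\emptyset)+X$.
Write $Y+1$ for $Y$ with a new top element, which is the same for all $Y$.
Every ordinal $\gamma^{+}$ lies between $\vphi_{\alpha}(\delta)$ and $\vphi_{\alpha}(\delta+1)$ for some $\delta$.
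We will attach to the terms of a dilator a growing record of such a logarithm $\delta$.
On well-orderings this costs little.
On other orderings it restricts the descending sequences severely.

\begin{definition}
{\rm
Let $\E$ be a dilator and $X$ a linear ordering.
A \textit{state} over $X$ is a tuple $(Y,v,a,b)$ with the following components.
\begin{itemize}
\item $Y$ is a linear ordering of a finite set of natural numbers, and $v\in\E(X)$.
\item $a$ is a finite partial embedding of $X$ in $\vphi_{\alpha}(Y+1)$, defined on the arguments of $v$.
\item $b$ is a finite partial embedding of $\vphi_{\alpha}(Y)$ in $X^{+}$.
\end{itemize}
A state is determined by the increasing tuple of the elements of $X$ which occur in it,
and by a natural number coding the rest.
Order the states first by this number, and then lexicographically by the tuple.

$T_{\E}(X)$ is the tree of finite sequences of states $(Y_{i},v_{i},a_{i},b_{i})_{i<n}$ such that $v_{0}>v_{1}>\cdots$,
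each of $Y_{i},a_{i},b_{i}$ extends its predecessor,
and $b_{i}$ is defined on all terms of $\vphi_{\alpha}(Y_{i})$ with code at most $i$.
Let $\E^{*}(X)$ be $T_{\E}(X)$ in the Kleene-Brouwer ordering.
}
\end{definition}

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item\label{star1}
$\E^{*}$ is a dilator. For each ordinal $\gamma$ we have $\E(\gamma)\leq\E^{*}(\gamma)$,
and $\E^{*}(\gamma)$ is below every $\veps$-number which exceeds $\gamma$ and $\E(\gamma)$.
\item\label{star2}
An infinite path through $T_{\E}(X)$ yields, arithmetically, an ill-founded linear ordering $Y$
and an embedding of $\vphi_{\alpha}(Y)$ in $X^{+}$.
\end{enumerate}
\end{lemma}
\bprf
\ref{star1}.
A node has finitely many arguments from $X$.
Being a node, and the comparison of two nodes, depend only on the relative order of the arguments.
So $\E^{*}$ is a term structure as in Definition \ref{df:dilator}.
For an ordinal $\gamma$ the states are well-ordered in type at most $(\gamma+1)^{\omega}\cdot\omega$.
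Since the $v_{i}$ descend, $T_{\E}(\gamma)$ is well-founded of rank at most $\E(\gamma)$.
By Lemma \ref{lem:KB} it remains to show that the rank is at least $\E(\gamma)$.

Take $\delta$ with $\vphi_{\alpha}(\delta)\leq\gamma^{+}<\vphi_{\alpha}(\delta+1)$.
Fix embeddings $a:\gamma\to\vphi_{\alpha}(\delta+1)$ and $b:\vphi_{\alpha}(\delta)\to\gamma^{+}$.
Let $v_{0}>\cdots>v_{n-1}$ in $\E(\gamma)$.
Let $a_{i}$ be the restriction of $a$ to the arguments of $v_{0},\ldots,v_{i}$.
Let $Y_{i}$ be the finite set of elements of $\delta$ which occur in the values of $a_{i}$,
renamed by natural numbers in the order of their appearance.
Let $b_{i}$ be the restriction of $b$ to the terms of $\vphi_{\alpha}(Y_{i})$ with code at most $i$.
This assigns a node of $T_{\E}(\gamma)$ to each finite descending sequence of $\E(\gamma)$, and it preserves proper extension.
The tree of these sequences has rank $\E(\gamma)$, and the claim follows.

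\ref{star2}.
Let $Y,a,b$ be the unions along the path.
Then $b$ is defined on all of $\vphi_{\alpha}(Y)$.
The $v_{i}$ descend in $\E(X_{0})$, where $X_{0}$ is the domain of $a$.
Since $\E$ is a dilator, $X_{0}$ is ill-founded.
It embeds in $\vphi_{\alpha}(Y+1)$, so $Y$ is ill-founded.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:weak}.
Let $\E_{n}$ be as in (\ref{eq:fund}).
The ordinal $f(0)$ is countable, since it is below $\sup_{n}\E_{n}(0)$. Define
\[
\h(X)=f(0)+\sum_{x\in X}\ \sum_{n\in\N}\E_{n}^{*}(X\res x).
\]
This is a dilator, in which $x$ is counted as the last argument of the terms in its summand.

We show that $\h$ denotes $f$.
By (\ref{eq:fund}) and Lemma \ref{lem:star}.\ref{star1} we have $\E_{n}(\gamma)\leq\E_{n}^{*}(\gamma)<f(\gamma+1)$.
As $f(\gamma+1)$ is closed under addition, we get $\sum_{n}\E_{n}^{*}(\gamma)=f(\gamma+1)$ and $f(\gamma)+f(\gamma+1)=f(\gamma+1)$.
Since $f$ is continuous, $\h(\gamma)$ has type $f(\gamma)$ by induction on $\gamma$.

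Let a set $Z$ be given. We may assume that it computes all the data above.
\\
{\bf Case 1}. $\alpha=0$:
Let $X$ be scattered.
A path through $T_{\E_{n}}(X\res x)$ would embed $\omega^{Y}$ in $1+X$ for an ill-founded $Y$, by Lemma \ref{lem:star}.\ref{star2}.
This is impossible, so the tree is well-founded.
The states over $X\res x$ form a subordering of an $\omega$-sum of finite lexicographic powers of $X$, which is scattered.
By Lemma \ref{lem:KB} each $\E_{n}^{*}(X\res x)$ is scattered, and hence so is $\h(X)$.
Thus $\h$ preserves scatteredness.
Theorem \ref{th:main}.\ref{th:main2} with $C=Z'$ gives an $\omega$-model of $\WOP(\h)$ which contains $Z$ but not $Z'$.
In it $\WOP(\vphi_{0})$ fails.
\\
{\bf Case 2}. $\alpha>0$:
Let $M\ni Z$ be as in Theorem \ref{th:beta}. Then $M\models\ACA$.
Suppose that $M\models\WO(X)$, and that $\h(X)$ has a descending sequence in $M$.
A tail of the sequence lies in a single summand $\E_{n}^{*}(X\res x)$.
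The states over $X\res x$ are well-ordered in $M$.
So the entries of the descending sequence stabilize one after another, as in Lemma \ref{lem:thread},
and their limits form a path through $T_{\E_{n}}(X\res x)$ which lies in $M$.

By Lemma \ref{lem:star}.\ref{star2}, $M$ contains an ill-founded $Y$ and an embedding of $\vphi_{\alpha}(Y)$ in $X^{+}$.
By the choice of $M$, the ordering $\vphi_{\alpha}(Y)$ has a descending sequence in $M$.
Its image cannot enter the well-ordering $\vphi_{\alpha}(\emptyset)$, so it is a descending sequence of $X$.
This is a contradiction. Therefore $M\models\WOP(\h)$.
\eprf

\begin{remark}
{\rm
Let $\alpha=0$, and let $\E$ be any dilator.
By the argument of {\bf Case 1}, $\E^{*}$ preserves scatteredness.
Yet $\WOP(\E^{*})$ and $\WOP(\E)$ are equivalent in $\omega$-models of $\ACA$ which contain both codes.
Indeed, as in {\bf Case 2}, a descending sequence of $\E^{*}(X)$ over a well-ordering $X$ of the model gives a path,
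and hence a descending sequence of $\E(X)$.
Conversely a descending sequence of $\E(Y)$ gives a path through $T_{\E}(\omega^{Y})$,
with restrictions of the inclusion maps for $a_{i}$ and $b_{i}$.
Over $\ACA$ every true $\Pi^{1}_{2}$-sentence is equivalent to some $\WOP(\E)$, cf.\,\cite{Freund}.
So the principles of Theorem \ref{th:main}.\ref{th:main2} become arbitrarily strong once $\ACA$ is added to them.
}
\end{remark}

\end{document}
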